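\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{THEO}{Theorem}
\newtheorem{LEMM}[THEO]{Lemma}
\newtheorem{DEFI}[THEO]{Definition}
\newtheorem{QUES}[THEO]{Question}
\newtheorem*{THEO*}{Theorem}

\newcommand{\CC}{\mathcal C}
\newcommand{\EE}{\mathcal E}
\newcommand{\FF}{\mathcal F}
\newcommand{\JJ}{\mathcal J}
\newcommand{\RR}{\mathcal R}
\newcommand{\TT}{\mathcal T}
\newcommand{\BB}{\mathcal B}
\newcommand{\DD}{\mathcal D}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cc}{\mathfrak c}
\newcommand{\w}{\omega}
\newcommand{\sub}{\subseteq}
\newcommand{\rest}{{\upharpoonright}}
\newcommand{\MA}{\mathrm{MA}}
\newcommand{\CH}{\mathrm{CH}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\co}{co}

\title[Martin's axiom and property (C)]{Martin's axiom, property (C) of Corson and sequential properties of dual balls}
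\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mart\'inez-Cervantes and Poveda proved that the Proper Forcing Axiom makes four conditions on a Banach space equivalent: property $\EE'$, weak*-sequentiality of the dual ball, property $(\CC)$ of Corson, and countable tightness of the dual ball. They asked whether $\MA+\neg\CH$ is enough, at least for the last two. We show that it is not. In a single model of $\MA+\neg\CH$, every combination of the four conditions which respects the elementary implications is realized by an Asplund space. In particular, Efremov's property $\EE$ need not imply countable tightness of the dual ball. In the positive direction, we remove the large cardinals from their theorem. The equivalence is therefore independent of $\mathrm{ZFC}+\MA+\cc=\w_2$, provided only that ZFC is consistent.
\end{abstract}

\maketitle

\section{Introduction}

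\emph{Property $(\CC)$ of Corson} is a Lindel\"of property for convex sets: a Banach space $X$ has it if a family of closed convex subsets of $X$ has a common point whenever each of its countable subfamilies does. Throughout the paper Banach spaces are real, and subsets of dual spaces carry the weak* topology. We shall work with the following dual description.

\begin{THEO*}[Pol \cite{Pol}]
Property $(\CC)$ holds for $X$ exactly when, for each convex $C\sub B_{X^*}$, the closure of $C$ is the union of the closures of its countable subsets.
\end{THEO*}

If the word ``convex'' is dropped, this condition says that $B_{X^*}$ has \emph{countable tightness}. There are stronger conditions in which sequences replace countable sets. The ball $B_{X^*}$ is \emph{sequential} if its sequentially closed subsets are closed, and $X$ has \emph{property $\EE'$} if this is true for the convex ones \cite{MC}. Stronger than $\EE'$ is Efremov's \emph{property $\EE$}, which requires each point in the closure of a convex set $C\sub B_{X^*}$ to be the limit of a sequence from $C$ \cite{PY}. We are concerned with the conditions
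\begin{enumerate}
\item $X$ has property $\EE'$;
\item $B_{X^*}$ is sequential;
\item $X$ has property $(\CC)$;
\item $B_{X^*}$ has countable tightness.
\end{enumerate}
The following implications between them are elementary (see \cite{MCP}):
\[
\begin{array}{ccc}
(2)&\Rightarrow&(4)\\
\Downarrow&&\Downarrow\\
(1)&\Rightarrow&(3)
\end{array}
\]

Mart\'inez-Cervantes and Poveda \cite[Theorem 1]{MCP} proved that (1)--(4) are equivalent under the Proper Forcing Axiom (PFA). Their proof rests on Balogh's solution of the Moore--Mr\'owka problem \cite{Ba}: under PFA, compact spaces of countable tightness are sequential. Some axiom is needed, because Brech \cite{Br} had given a consistent counterexample to $(3)\Rightarrow(1)$. For $C(K)$-spaces, Frankiewicz, Plebanek and Ryll-Nardzewski \cite{FPR} had derived $(3)\Rightarrow(4)$ from Martin's axiom and the negation of the Continuum Hypothesis; see \cite{KS} for more recent work on these spaces. Accordingly, it is asked in \cite{MCP} whether $\MA+\neg\CH$ gives $(3)\Rightarrow(4)$ for all Banach spaces, and whether it gives the whole equivalence. Our main result is that it adds no implication at all to the diagram.

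\begin{THEO}\label{main}
Let $\kappa>\w_1$ be a cardinal with $\kappa^{<\kappa}=\kappa$. There is a ccc forcing extension in which $\MA$ holds, $\cc=\kappa$, and there are Asplund spaces $X_1,X_2,X_3,X_4$ such that:
\begin{enumerate}[\upshape(a)]
\item $X_1$ has property $\EE$, but $B_{X_1^*}$ has uncountable tightness;
\item $B_{X_2^*}$ has countable tightness, but $X_2$ fails property $\EE'$;
\item $X_3$ has property $\EE$ and $B_{X_3^*}$ has countable tightness, but $B_{X_3^*}$ is not sequential;
\item $X_4$ has property $(\CC)$, but fails $\EE'$, and $B_{X_4^*}$ has uncountable tightness.
\end{enumerate}
\end{THEO}

Together with $\mathbb R$ and $\ell_1(\w_1)$, these spaces realize all six combinations of (1)--(4) which the diagram allows. Part (a) shows that the theorem of \cite{FPR} does not extend to general Banach spaces. It also gives a consistent negative answer to both parts of \cite[Question 11]{MCP}, which ask whether $(1)\Rightarrow(2)$ and $(3)\Rightarrow(4)$. If Martin's axiom is not required, this example comes from a familiar object.

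\begin{THEO}\label{suslin}
If there is a coherent Suslin tree, then some isometric predual of $\ell_1(\w_1)$ has property $\EE$ and a dual ball of uncountable tightness.
\end{THEO}

So $(1)\Rightarrow(4)$ fails under $\diamondsuit$ and after adding one Cohen real. It even fails under $\mathrm{PFA}(S)$, the restriction of PFA to the posets which preserve a given coherent Suslin tree $S$.

The closest predecessor of parts (b) and (c) is Dow's theorem \cite{Dow16} that $\MA+\cc=\w_2$ is consistent with a non-sequential compact space of countable tightness. Any scattered space of that kind separates (4) from (2) (see the proof of Lemma~\ref{tight}). The new point in (b) and (c) is the control over convex sets of measures, which places $\EE'$ on either side. We obtain it by a different forcing.

The known models of PFA are built from large cardinals. Dow \cite{Dow92} eliminated these from Balogh's solution of the Moore--Mr\'owka problem. Following his scheme, we do the same for the theorem of \cite{MCP}.

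\begin{THEO}\label{positive}
If $\mathrm{ZFC}$ is consistent, then so is $\mathrm{ZFC}+\MA+\cc=\w_2$ together with the equivalence of \textup{(1)--(4)} for all Banach spaces.
\end{THEO}

By Theorems~\ref{main} and~\ref{positive}, each implication among (1)--(4) which does not follow from the diagram is independent of $\mathrm{ZFC}+\MA+\cc=\w_2$.

\section{Property $\EE$ without countable tightness}

The space $X_1$ is obtained by gluing the spaces $C[0,\beta]$, $\beta<\w_1$, with changes of sign. The gluing data describe a two-to-one perfect preimage of $\w_1$, a kind of space studied by Fremlin \cite{Fr} and Nyikos \cite{Ny}. In this section ordinals have the order topology.

\begin{DEFI}
A \emph{sign system} is a sequence $s=(s_\beta)_{\beta<\w_1}$ of functions $s_\beta\colon[0,\beta]\to\{-1,1\}$ such that $s_\beta(\beta)=1$ and the product $s_\alpha s_\beta$ is continuous on $[0,\alpha]$ whenever $\alpha<\beta$.

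A \emph{section} over a club $D\sub\w_1$ is a function $t\colon D\to\{-1,1\}$ such that $ts_\beta$ is continuous on $D\cap[0,\beta]$ for every $\beta$. The system is \emph{twisted} if it has no section over any club.
\end{DEFI}

Given a sign system $s$, let $X_s$ be the closed subspace of $\ell_\infty(\w_1)$ formed by the countably supported $f$ such that $fs_\beta$ is continuous on $[0,\beta]$ for all $\beta<\w_1$.

\begin{LEMM}\label{twistedspace}
The dual of $X_s$ is isometric to $\ell_1(\w_1)$, and $B_{X_s^*}$ has uncountable tightness. If $s$ is twisted, then $X_s$ has property $\EE$.
\end{LEMM}

\begin{proof}
We extend functions on $[0,\beta]$ by zero. Since $[0,\beta]$ is clopen, the elements of $X_s$ supported in $[0,\beta]$ form the space $Y_\beta=\{gs_\beta: g\in C[0,\beta]\}$. It is separable and its dual is $\ell_1[0,\beta]$. As $X_s$ is the increasing union of the $Y_\beta$, we get $X_s^*=\ell_1(\w_1)$ with the usual pairing. Restriction to $[0,\beta]$ projects $X_s$ onto $Y_\beta$. Hence $\ell_1[0,\beta]$ is weak*-closed in $X_s^*$ and its bounded subsets are metrizable.

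The unit vectors $e_\alpha$ have $0$ in their closure, because each $f\in X_s$ has countable support. No countable set of them does, because $|e_\alpha(s_\beta)|=1$ for $\alpha\le\beta$. Thus the tightness is uncountable.

Suppose that $\EE$ fails. After a translation, we have a bounded convex set $C$ with $0\in\overline C$ which contains no weak*-null sequence. Let $C'$ be the union of the closed convex hulls of the countable subsets of $C$. These hulls are metrizable, so $0\notin C'$. Also, $C'$ contains the closed convex hull of each of its countable subsets.

For every $\beta$, some sequence in $C$ tends to zero on $Y_\beta$. Any of its cluster points is an element of $C'$ vanishing on $[0,\beta]$. We can therefore choose $\mu_\xi\in C'$, $\xi<\w_1$, with $\sup\supp\mu_\xi<\min\supp\mu_\eta$ for $\xi<\eta$. For a countable limit ordinal $\lambda$ put $\delta(\lambda)=\sup\bigcup_{\xi<\lambda}\supp\mu_\xi$. These ordinals form a club $D$, over which we shall find a section.

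Let $\delta=\delta(\lambda)$. By the Hahn--Banach theorem there is $f\in X_s$ with $\mu_\xi(f)\ge1$ for all $\xi<\lambda$. The continuity of $fs_\delta$ at $\delta$ gives
\[
\mu_\xi(f)-f(\delta)\,\mu_\xi(s_\delta)\longrightarrow0\qquad(\xi\to\lambda).
\]
So $f(\delta)\neq0$, and its sign $t(\delta)$ satisfies
\begin{equation}\label{sign}\tag{$\dagger$}
t(\delta)\,\mu_\xi(s_\delta)>0\quad\text{for all sufficiently large }\xi<\lambda.
\end{equation}
Say that \eqref{sign} holds for $\xi_0<\xi<\lambda$. Let $\lambda'\in(\xi_0,\lambda)$ be a limit ordinal and put $\delta'=\delta(\lambda')$. Near $\delta'$ the function $s_\delta s_{\delta'}$ equals $s_\delta(\delta')$, so $\mu_\xi(s_\delta)=s_\delta(\delta')\mu_\xi(s_{\delta'})$ for all large $\xi<\lambda'$. Comparing \eqref{sign} for $\delta$ and for $\delta'$, we get $t(\delta')s_\delta(\delta')=t(\delta)$. Thus $ts_\delta$ is continuous at $\delta$, and then so is $ts_\beta=(ts_\delta)(s_\delta s_\beta)$ for every $\beta>\delta$. Hence $t$ is a section, and $s$ is not twisted.
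\end{proof}

By a \emph{coherent Suslin tree} we mean a Suslin tree $S$ which is a downward closed subset of $2^{<\w_1}$ or $\w^{<\w_1}$, is closed under finite changes, and in which any two nodes of the same height differ at finitely many places. Such trees exist under $\diamondsuit$ and after adding a Cohen real (see \cite{To87,LT}).

\begin{LEMM}\label{treesign}
If there is a coherent Suslin tree $S$, then there is a twisted sign system.
\end{LEMM}

\begin{proof}
Fix a node $u_\alpha$ of height $\alpha$ for each $\alpha<\w_1$. For $u\in S$ and $\alpha\le\dom u$ let
\[
s_u(\alpha)=\prod_{\xi<\alpha}(-1)^{u(\xi)-u_\alpha(\xi)},
\]
where only finitely many factors differ from $1$. For $u,v\in S$ we have $s_u(\alpha)s_v(\alpha)=\prod_{\xi<\alpha}(-1)^{u(\xi)-v(\xi)}$, which is continuous in $\alpha$. So the functions $s_\beta=s_{u_\beta}$ form a sign system.

Let $D$ be a club and $t\colon D\to\{-1,1\}$. For $\gamma<\w_1$ and $\varepsilon=\pm1$, consider the set of $u\in S$ such that $t(\alpha)s_u(\alpha)=\varepsilon$ for some $\alpha\in D\cap(\gamma,\dom u]$. It is closed under extensions. It is also dense: extend a given node to a greater height $\alpha\in D$ with $\alpha>\gamma$ and, if necessary, change the parity of one new coordinate. As $S$ is Suslin, this set contains all nodes from some level on.

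Consequently there is a limit $\delta\in D$ such that $u_\delta$ belongs to all these sets with $\gamma<\delta$. Then $ts_\delta$ takes both values in every neighborhood of $\delta$, and $t$ is not a section.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{suslin}]
Combine Lemmas~\ref{twistedspace} and~\ref{treesign}.
\end{proof}

Martin's axiom destroys the tree, but the sign system can be kept twisted.

\begin{LEMM}\label{freeze}
For each twisted sign system $s$ there is a ccc poset $\QQ$ of size at most $2^{\w_1}$ such that $s$ is twisted in every ccc extension of $V^{\QQ}$.
\end{LEMM}

\begin{proof}
Let $T$ consist of the triples $(D,\alpha,t)$ such that $D$ is a club, $\alpha\in D$, $t\colon D\cap[0,\alpha]\to\{-1,1\}$, and $ts_\alpha$ is continuous. Order the triples with the same $D$ by extension of $t$. Then $T$ is a tree, and it has no uncountable chain because $s$ is twisted. For a tree without uncountable chains, the poset $\QQ$ of finite partial maps $T\to\w$ which are injective on chains is ccc \cite{BMR}. It makes $T$ a countable union of antichains.

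Suppose that, in a ccc extension of $V^{\QQ}$, there is a section $t$ over some club. This club contains a club $D\in V$. For $\alpha\in D$, the function $ts_\alpha$ is continuous on the compact set $D\cap[0,\alpha]$, so it is constant on each piece of a finite partition into intervals. Thus $t\rest(D\cap[0,\alpha])\in V$. These restrictions give an uncountable chain in $T$, which is impossible.
\end{proof}

\section{Countable tightness and property $\EE'$}

The spaces $X_2$ and $X_3$ will be of the form $C_0(L)$. We build $L$ by van Douwen's version of the Ostaszewski recursion \cite{vD}, keeping its compact subsets inside an ideal of the following kind.

\begin{DEFI}
An ideal $\JJ$ of countable subsets of a cardinal $\kappa$, containing the finite sets, is \emph{good} if:
\begin{enumerate}[\upshape(J1)]
\item for any $A_n\in\JJ$, $n<\w$, there is $A\in\JJ$ with all $A_n\setminus A$ finite;
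\item every sequence of pairwise disjoint finite subsets of $\kappa$ has a subsequence whose union is in $\JJ$;
\item every uncountable subset of $\kappa$ has a countable subset not in $\JJ$.
\end{enumerate}
\end{DEFI}

This section is devoted to the next result.

\begin{THEO}[$\MA+\neg\CH$]\label{scattered}
Suppose that there is a good ideal $\JJ$ on $\cc$. Then there are locally compact scattered spaces $L$ and $L'$ such that $C_0(L)$ satisfies Theorem~\textup{\ref{main}(b)} and $C_0(L')$ satisfies Theorem~\textup{\ref{main}(c)}.
\end{THEO}

We use the following standard consequences of $\MA$ (see \cite{vD}). The cardinal $\cc$ is regular. Fewer than $\cc$ functions in $\w^\w$ are eventually dominated by a single one. Fewer than $\cc$ subsets of a countable set, all of whose finite intersections are infinite, have an infinite pseudo-intersection. Hence a compact space of weight less than $\cc$ is sequentially compact, and each point in the closure of a countable subset is the limit of a sequence from that subset.

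Both spaces follow the same scheme. We define locally compact Hausdorff spaces $L_\alpha$, $\alpha\le\cc$, with underlying set $\alpha$, each open in the later ones. Every point $\beta$ will have a compact open neighborhood $H_\beta\sub\beta+1$ which belongs to $\JJ$. In particular all compact sets belong to $\JJ$, and the spaces are first countable, zero-dimensional and scattered. Thus $C_0(L_\alpha)^*=\ell_1(\alpha)$, and $C_0(L_\alpha)$ has density less than $\cc$ when $\alpha<\cc$.

Say that a sequence of subsets of $L_\alpha$ \emph{escapes} if each compact set meets only finitely many of its terms. Call $(U_k)$ \emph{admissible} if it is an escaping sequence of pairwise disjoint nonempty compact open sets with union in $\JJ$. At limit stages we take unions. At stage $\alpha$ we either make $\alpha$ isolated, with $H_\alpha=\{\alpha\}$, or \emph{attach} it to an admissible sequence $(U_k)$. The latter means that the sets $\{\alpha\}\cup\bigcup_{k\ge m}U_k$, $m<\w$, form a base at $\alpha$, and $H_\alpha$ is the first of them. Both operations preserve our requirements.

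The next lemma is a variant of Pol's result on property $(\CC)$ for scattered compacta \cite[Theorem 4.1]{Pol}.

\begin{LEMM}\label{tight}
For every space $L=L_\cc$ obtained in this way, the dual ball of $C_0(L)$ has countable tightness.
\end{LEMM}

\begin{proof}
The one-point compactification $K=L\cup\{\infty\}$ has countable tightness. Indeed, $L$ is locally countable, and by (J3) each uncountable subset of $L$ has a countable subset accumulating at $\infty$. Recall that a transfinite sequence is \emph{free} if each initial segment and its complement have disjoint closures. A compact space has countable tightness if and only if it contains no free $\w_1$-sequence, and this class of compacta is closed under finite products and continuous images (see \cite{Ju}).

Suppose that $(\mu_\xi)_{\xi<\w_1}$ is free in the dual ball. Disjoint weak*-compact sets are at positive norm distance. Passing to an uncountable subsequence, we find $\varepsilon>0$ such that the closures of $\{\mu_\xi:\xi<\eta\}$ and $\{\mu_\xi:\xi\ge\eta\}$ are always at distance greater than $2\varepsilon$. After passing to a further one, there are rationals $a_1,\dots,a_n$ such that each $\mu_\xi$ is within $\varepsilon$ of a measure $\nu_\xi=\sum_i a_i\delta_{x_{\xi,i}}$. Closed balls are weak*-compact, so $(\nu_\xi)$ is also free. But it lies in a continuous image of $K^n$, a contradiction.
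\end{proof}

\begin{LEMM}\label{expand}
Let $\alpha<\cc$ and let $(F_k)$ be an escaping sequence of pairwise disjoint nonempty finite subsets of $L_\alpha$ with union in $\JJ$. Let $(U_k^m)_m$ be a decreasing base of compact open neighborhoods of $F_k$. Then there is $g\in\w^\w$ such that $(U_k^{h(k)})_k$ is admissible for all $h\ge g$.
\end{LEMM}

\begin{proof}
Each $F_k$ has a compact open neighborhood $V_k$ missing the other $F_l$. Subtracting the earlier neighborhoods, we make the $V_k$ pairwise disjoint. By (J1) there is $A\in\JJ$ containing $\bigcup_kF_k$ with every $V_k\setminus A$ finite. So $V_k\cap A$ is a neighborhood of $F_k$. For $\beta<\alpha$ choose $g_\beta\in\w^\w$ such that $U_k^{g_\beta(k)}$ misses $H_\beta$ whenever $F_k$ does. It suffices to take $g$ eventually dominating all the $g_\beta$, with $U_k^{g(k)}\sub V_k\cap A$ for every $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{scattered}]
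In both constructions countable tightness is given by Lemma~\ref{tight}.

\smallskip
\emph{The space $L$.} Let $P$ be the set of probability measures in $\ell_1(\cc)$. List in order type $\cc$, each cofinally often, the pairs $((\mu_n),\mu)$ where $\mu_n\in P$, $\mu\in\ell_1(\cc)$, $\mu\ge0$ and $\|\mu\|<1$. We make $\alpha$ isolated unless the measures in the $\alpha$-th pair are supported in $\alpha$ and $\mu_n\to\mu$ on $C_0(L_\alpha)$.

In that case fix $0<\varepsilon<1-\|\mu\|$, and consider the countable set of pairs $(n,F)$ such that $F\sub\supp\mu_n$ is finite and $\mu_n(F)>\varepsilon$. If $H$ is a finite union of sets $H_\beta$, $\beta<\alpha$, then $\mu_n(H)\to\mu(H)<1-\varepsilon$. So for each $m$ there are infinitely many such pairs with $n\ge m$ and $F\cap H=\emptyset$. A pseudo-intersection yields pairs $(n_k,F_k)$ such that $n_k\to\infty$ and $(F_k)$ escapes. Passing to a subsequence, we may assume that the $F_k$ are pairwise disjoint and, by (J2), that their union is in $\JJ$. Using Lemma~\ref{expand}, attach $\alpha$ to an admissible sequence with $U_k\supseteq F_k$.

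Put $L=L_\cc$. The convex set $P$ has $0$ in its closure, since $L$ is not compact. We claim that $P$ is sequentially closed. Otherwise some $\mu_n\in P$ converge to a measure $\mu\ge0$ with $\|\mu\|<1$, and we acted on this pair at some stage $\alpha$. Each compact open set $\{\alpha\}\cup\bigcup_{k\ge m}U_k$ has $\mu_{n_k}$-measure greater than $\varepsilon$ for $k\ge m$, so it has $\mu$-measure at least $\varepsilon$. Then $\mu(\{\alpha\})\ge\varepsilon$, although $\mu$ is supported in $\alpha$. This proves the claim, and $C_0(L)$ fails $\EE'$.

\smallskip
\emph{The space $L'$.} We run the scheme again. Call a bounded sequence $(\lambda_n)$ of nonnegative elements of $\ell_1(\alpha)$ \emph{thin} in $L_\alpha$ if $\sup_x\lambda_n(\{x\})\to0$ and $\lambda_n(H_\beta)\to0$ for all $\beta<\alpha$. At each stage we record at most one thin sequence, and we keep all recorded sequences thin from then on. Limit stages and isolated points do not affect thinness. List the countably infinite sets $Y\sub\cc$ and the countable bounded sets $D\sub\ell_1(\cc)$ together in order type $\cc$, each cofinally often. We act in two cases, and $\alpha$ is isolated except in the first.

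\emph{Case 1: the $\alpha$-th item is a closed discrete subset $Y$ of $L_\alpha$.} By (J2), choose distinct $x_k\in Y$ with $\{x_k:k<\w\}\in\JJ$. For each recorded $(\lambda_n)$ we have $\sup_n\lambda_n(\{x_k\})\to0$ as $k\to\infty$. There are fewer than $\cc$ recorded sequences. So, by domination, we may pass to a subsequence of $(x_k)$ such that each of them satisfies $\sup_n\lambda_n(\{x_k\})<2^{-k}$ for almost all $k$.

Let $U_k^m$ and $g$ be as in Lemma~\ref{expand} for $F_k=\{x_k\}$. If $\sup_n\lambda_n(\{x_k\})<2^{-k}$, then $\sup_n\lambda_n(U_k^m)\le2^{-k}$ for large $m$. Indeed, $\lambda_n(U_k^0)\le 2^{-k}$ for all but finitely many $n$, and for the remaining $n$ we use $\lim_m\lambda_n(U_k^m)=\lambda_n(\{x_k\})$. By domination again, there is $h\ge g$ such that the sets $U_k=U_k^{h(k)}$ satisfy $\sup_n\lambda_n(U_k)\le2^{-k}$ for every recorded sequence and almost all $k$. Attach $\alpha$ to $(U_k)$. Then $x_k\to\alpha$. By dominated convergence, $\lambda_n(H_\alpha)=\sum_k\lambda_n(U_k)\to0$, so the recorded sequences remain thin.

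\emph{Case 2: the $\alpha$-th item is a set $D\sub\ell_1(\alpha)$ whose closure in $C_0(L_\alpha)^*$ contains $0$.} Choose $\mu_n\in D$ such that $\mu_n\to0$ and $|\mu_n|\to\lambda$ on $C_0(L_\alpha)$, for some $\lambda\ge0$. Take compact open sets $W_0\sub W_1\sub\dots$ in $L_\alpha$ with $\lambda(W_j)\to\|\lambda\|$. Passing to a subsequence of $(\mu_n)$, we may assume that $|\mu_n|(W_n)\to\|\lambda\|$. Let $\mu_n'$ be the restriction of $\mu_n$ to $W_n$, and put $\mu_n''=\mu_n-\mu_n'$.

If $f\colon L_\alpha\to[-1,1]$ is continuous, $H\sub L_\alpha$ is compact open and $n\ge j$, then
\[
|\mu_n'(f)|\le|\mu_n(f\mathbf 1_{W_j})|+|\mu_n|(W_n\setminus W_j),
\qquad
|\mu_n''|(H)\le|\mu_n|(H\setminus W_j).
\]
As $n\to\infty$, both right-hand sides have limit at most $\|\lambda\|-\lambda(W_j)$. Hence $\mu_n'(f)\to0$ for every bounded continuous $f$ on $L_\alpha$, and $|\mu_n''|(H)\to0$ for every compact $H\sub L_\alpha$. In particular $(|\mu_n''|)$ is weakly null in $c_0(\alpha)$. By Mazur's theorem it has a sequence of convex blocks $\lambda_m=\sum_{n\in I_m}a_n|\mu_n''|$ tending uniformly to zero. This sequence is thin, and we record it.

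Let $L'$ be the final space. In Case 2 the sequence $(\mu_n')$ tends to zero on $C_0(L')$, and so does $(\lambda_m)$, because it stays thin. Therefore the measures $\sum_{n\in I_m}a_n\mu_n\in\co D$ tend to zero on $C_0(L')$.

Now let $C$ be a bounded convex subset of $C_0(L')^*$ and $\mu\in\overline C$. By Lemma~\ref{tight}, some countable $D\sub C-\mu$ has $0$ in its closure. Since $C_0(L_\alpha)\sub C_0(L')$, Case 2 applied to $D$ at some stage. So a sequence in $C$ converges to $\mu$, and $C_0(L')$ has property $\EE$.

Finally, Case 1 makes $L'$ countably compact. Being first countable, it is sequentially compact. Thus $\{\delta_x:x\in L'\}$ is sequentially closed in the dual ball. It is not closed, because $L'$ is not compact.
\end{proof}

\section{A model of Martin's axiom}

It remains to produce a good ideal. We add its generators generically in the course of the usual iteration for $\MA$.

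\begin{LEMM}\label{ideal}
If $\kappa=\kappa^{<\kappa}>\w_1$, then some ccc poset forces $\MA$, $\cc=\kappa$, and the existence of a good ideal on $\kappa$.
\end{LEMM}

\begin{proof}
Let $\Gamma$ be the set of odd ordinals below $\kappa$. Let $(Z_\sigma)_{\sigma\in\Gamma}$ list the countable subsets of $\kappa$ in the ground model, each cofinally often. We define a finite support iteration $(\PP_\xi)_{\xi\le\kappa}$ and write $V_\xi$ for the extension by $\PP_\xi$. Stage $\sigma\in\Gamma$ will add a set $A_\sigma\sub Z_\sigma$, and for finite $\Phi\sub\Gamma$ we put $A_\Phi=\bigcup_{\sigma\in\Phi}A_\sigma$. A \emph{gauge for $\xi$} is a function $e\colon\kappa\to\w$ which is finite-to-one on $A_\sigma$ for each $\sigma\in\Gamma\cap\xi$. Stage $0$ is trivial, and the other iterands are as follows.

\begin{itemize}
\item At $\sigma\in\Gamma$, conditions are pairs $(h,\Phi)$, where $h$ is a finite partial function $Z_\sigma\to2$ and $\Phi\sub\Gamma\cap\sigma$ is finite. We let $(h',\Phi')\le(h,\Phi)$ if $h'\supseteq h$, $\Phi'\supseteq\Phi$, and $h'=1$ on $A_\Phi\cap(\dom h'\setminus\dom h)$. This poset is $\sigma$-centered. The set $A_\sigma$ consists of the points which receive the value $1$.
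\item At a limit $\delta$, conditions are triples $(e,\Phi,n)$, where $e$ is a finite partial function $\kappa\to\w$, $\Phi\sub\Gamma\cap\delta$ is finite and $n<\w$. We let $(e',\Phi',n')\le(e,\Phi,n)$ if $e'\supseteq e$, $\Phi'\supseteq\Phi$, $n'\ge n$, and $e'\ge n$ on $A_\Phi\cap(\dom e'\setminus\dom e)$. This poset adds a gauge for $\delta$.
\item At even successor stages we force with ccc posets of size less than $\kappa$, chosen by the usual bookkeeping for $\MA$.
\end{itemize}

If $\gamma$ is a successor, then $V_\gamma$ contains a gauge for $\gamma$. To get one, take the gauge added at the last limit stage (or $0$, if $\gamma$ is finite) and increase it on the finitely many sets $A_\sigma$ added since.

\smallskip
\noindent\textbf{Claim.} \emph{Let $\delta\le\kappa$ be a limit ordinal such that $\PP_\delta$ is ccc. In $V_\delta$, suppose that $u_i\sub\kappa$ and $\Phi_i\sub\Gamma\cap\delta$, $i<\w_1$, are finite sets, and that the $u_i$ are pairwise disjoint. Then $u_i\cap A_{\Phi_j}=\emptyset$ for some $i<j$.}

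\smallskip
Let $r$ force that $(\dot u_i,\dot\Phi_i)_{i<\w_1}$ is such a sequence. Choose $r_i\le r$ deciding its $i$-th term to be $(u_i,\Phi_i)$. The conditions whose coordinates in $\Gamma$ are ground model pairs are dense, by induction on the maximum of the support. So we may assume $r_i(\sigma)=(h^i_\sigma,\Phi^i_\sigma)$ for $\sigma\in\Gamma\cap\delta$, both entries being empty outside the support. Let $W_i\sub\delta$ be a finite set containing the support of $r_i$, the set $\Phi_i$, and all the $\Phi^i_\sigma$.

If $u_i\cap u_j\ne\emptyset$ and $i\neq j$, then $r_i$ and $r_j$ are incompatible. So each point lies in only countably many $u_i$. After thinning out, the $u_i$ are pairwise disjoint and the $W_i$ form a $\Delta$-system. Fix a successor $\gamma<\delta$ above its root.

By the ccc, we may take a $\PP_\gamma$-generic filter $G$ containing $r_i\rest\gamma$ for uncountably many $i$. In $V[G]$, let $e$ be a gauge for $\gamma$. There are $m<\w$ and an uncountable set $I$ of these indices such that $e\le m$ on $\bigcup_{i\in I}u_i$. Take $j\in I$ with $I\cap j$ infinite. The set
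\[
\{x\in A_{W_j\cap\Gamma\cap\gamma}:e(x)\le m\}\ \cup\ \bigcup_\sigma\dom h^j_\sigma
\]
is finite, so it misses $u_i$ for some $i\in I\cap j$. Pick $r'\in G$ below $r_i\rest\gamma$ and $r_j\rest\gamma$ which forces $u_i\cap A_{W_j\cap\Gamma\cap\gamma}=\emptyset$.

Let $q\in\PP_\delta$ agree with $r'$ below $\gamma$, with $r_i$ on $W_i\setminus\gamma$ and with $r_j$ on $W_j\setminus\gamma$, with one modification: for $\sigma\in(W_j\cap\Gamma)\setminus\gamma$ we extend $h^j_\sigma$ by the value $0$ on $u_i\cap Z_\sigma$. For each $\sigma\geq\gamma$, the condition $q\rest\sigma$ forces $u_i\cap A_{W_j\cap\Gamma\cap\sigma}=\emptyset$. Since $\Phi^j_\sigma\sub W_j\cap\Gamma\cap\sigma$, each modified coordinate is forced to extend $r_j(\sigma)$. Thus $q\le r_i,r_j$, and $q$ forces $\dot u_i\cap A_{\dot\Phi_j}=\emptyset$. The Claim is proved.

\smallskip
We now check by induction that the iteration is ccc. Only the iterand at a limit $\delta$ needs attention. Let $(e_i,\Phi_i,n_i)$, $i<\w_1$, be conditions. We may assume that the sets $\dom e_i$ form a $\Delta$-system and that the $e_i$ agree on its root. Let $u_i$ be $\dom e_i$ minus the root. Each $A_{\Phi_i}$ is countable, so we may also assume $u_j\cap A_{\Phi_i}=\emptyset$ for $i<j$. For the pair $i<j$ given by the Claim, $(e_i\cup e_j,\Phi_i\cup\Phi_j,\max(n_i,n_j))$ is a common extension.

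All iterands have size at most $\kappa$, so $V_\kappa$ satisfies $\MA+\cc=\kappa$. In $V_\kappa$ let $\JJ$ be the ideal generated by the $A_\sigma$. By genericity it contains the finite sets. By the ccc, each countable subset of $\kappa$ is contained in $Z_\sigma$ for cofinally many $\sigma$. If $\tau<\sigma$ and $A_\tau\sub Z_\sigma$, then $A_\tau\setminus A_\sigma$ is finite by genericity. This gives (J1).

Given pairwise disjoint finite sets $F_n$, choose $\sigma\in\Gamma$ with $(F_n)\in V_\sigma$ and $\bigcup_nF_n\sub Z_\sigma$. A condition at stage $\sigma$ can always be extended by the value $1$, so $A_\sigma$ contains infinitely many $F_n$. This gives (J2).

If (J3) failed, there would be distinct points $y_i$, $i<\w_1$, and finite sets $\Phi_j$ with $\{y_i:i<j\}\sub A_{\Phi_j}$ for all $j$. This contradicts the Claim for $\delta=\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
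Add a Cohen real, and take a twisted sign system $s$ by Lemma~\ref{treesign}. Then force with the poset of Lemma~\ref{freeze}. These two steps are ccc and have size at most $\kappa$, so they preserve $\kappa^{<\kappa}=\kappa$. Finally, force with the poset of Lemma~\ref{ideal}.

In the resulting model $s$ is still twisted, and $X_1=X_s$ satisfies (a) by Lemma~\ref{twistedspace}. Theorem~\ref{scattered} provides $X_2$ and $X_3$. Put $X_4=X_1\oplus_\infty X_2$. It has $(\CC)$, which is a three-space property \cite{Pol}. Its dual ball contains those of $X_1$ and $X_2$ as closed convex subsets, which gives (d). All four spaces have duals of the form $\ell_1(I)$, so they are Asplund.
\end{proof}

\section{From property $(\CC)$ to sequentiality without large cardinals}

We use Shelah's $\aleph_2$-properness isomorphism condition, or \emph{p.i.c.} \cite[Chapter VIII, \S2]{Sh}. To verify it for a poset $\QQ$, it suffices to prove the following for large $\theta$. Let $M,M'$ be countable elementary submodels of $(H(\theta),\in,<)$ containing $\QQ$, let $h\colon M\to M'$ be an isomorphism which is the identity on $M\cap M'$, and let $p\in\QQ\cap M$. Then some $M$-generic $q\le p,h(p)$ forces $h[\dot G\cap M]=\dot G\cap M'$.

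Proper posets of size at most $\w_1$ have the p.i.c. Shelah proved that, under $\CH$, a countable support iteration of length $\w_2$ of proper posets with the p.i.c.\ has the $\aleph_2$-cc, and its initial segments of length less than $\w_2$ preserve $\CH$.

\begin{DEFI}
Let $S$ be a set of size $\w_1$, with the (possibly non-Hausdorff) topology generated by real functions $g_\beta$, $\beta<\w_1$. The family $(g_\beta)$ is \emph{suitable} if:
\begin{enumerate}[\upshape(S1)]
\item every sequence in $S$ has a cluster point;
\item the sets $\{g_\beta>1\}$ cover $S$;
\item the sets $N_\beta=\{g_\beta\le1/2\}$ have the finite intersection property.
\end{enumerate}
\end{DEFI}

The forcing below is a version of Balogh's \cite{Ba}. To obtain the p.i.c.\ we keep only the traces on $\w_1$ of the side conditions, in the spirit of Todor\v cevi\'c's matrices of isomorphic models \cite{To85}. The idea of applying Balogh's method to convex neighborhoods is from \cite{MCP}.

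\begin{LEMM}[$\CH+2^{\w_1}=\w_2$]\label{pic}
For each suitable family there is a proper poset $\QQ$ with the p.i.c., of size at most $\w_2$, which adds points $y_\xi\in S$ and indices $\beta_\xi$, $\xi<\w_1$, with the following properties: $g_{\beta_\eta}(y_\xi)>1$ whenever $\xi<\eta$, and each $N_\beta$ contains $y_\xi$ for all large $\xi$.
\end{LEMM}

\begin{proof}
Identify $S$ with $\w_1$ as a set. By (S2) there is a base $\BB$ of size at most $\w_1$, closed under finite intersections, each member of which lies in some $\{g_\beta>1\}$. Call a set \emph{$\w$-closed} if it contains the closures of its countable subsets. Extend $\{N_\beta:\beta<\w_1\}$ to a maximal family $\FF$ of $\w$-closed sets with the finite intersection property. By (S1) and maximality, $\FF$ is closed under countable intersections. Call $A\sub S$ \emph{positive} if it meets every member of $\FF$. In that case the union $\hat A$ of the closures of the countable subsets of $A$ belongs to $\FF$.

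Let $\RR$ be the family of sets $R\sub\w_1\times\w_1$ whose sections $R(\alpha)=\{y:(\alpha,y)\in R\}$ satisfy $R(\alpha)\in\FF$ and $R(\alpha)\sub N_\alpha$ for all $\alpha$. It is closed under countable intersections. Fix enumerations of $\BB$ and of $H(\w_1)$ indexed by $\w_1$.

A \emph{mark} at level $\delta$, where $0<\delta<\w_1$, is a pair $(y,\TT)$ such that $y\in S$ and $\TT$ is a countable family of subsets of $\delta\times\delta$ closed under finite intersections. It \emph{respects} $R\in\RR$ if $y\in\bigcap_{\alpha<\delta}R(\alpha)$ and $R$ includes a member of $\TT$. The members of $\RR$ respected by a mark are closed under finite intersections and supersets.

A condition $p\in\QQ$ has a finite set $\dom p$ of levels. To each $\delta\in\dom p$ it assigns a mark $m_\delta=(y_\delta,\TT_\delta)$ at level $\delta$, a set $R_\delta\in\RR$, and a neighborhood $B_\delta\in\BB$ of $y_\delta$. For $\gamma<\delta$ in $\dom p$ we require that $y_\gamma<\delta$, that $m_\gamma$ is enumerated before $\delta$, and that $m_\delta$ respects $R_\gamma$. We let $q\le p$ if:
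\begin{itemize}
\item $\dom q\supseteq\dom p$, and $m^q_\delta=m^p_\delta$ and $R^q_\delta\sub R^p_\delta$ for $\delta\in\dom p$;
\item $B^q_\gamma\sub B^p_\delta$ whenever $\gamma\in\dom q$ and $\delta$ is the least element of $\dom p$ with $\delta\ge\gamma$.
\end{itemize}
Clearly $|\QQ|\le\w_2$.

\smallskip
\emph{Properness.} Let $M\prec H(\theta)$ be countable and contain the above objects, and put $\delta=M\cap\w_1$. An \emph{$M$-mark} is a mark $(y,\TT)$ at level $\delta$ with
\[
y\in\bigcap_{F\in\FF\cap M}\overline{F\cap\delta},\qquad
\TT=\{R\cap(\delta\times\delta):R\in\RR\cap M\}.
\]
Such marks exist by (S1), and they respect every member of $\RR\cap M$. Moreover, $y\in\overline{A\cap\delta}$ for each positive $A\in M$, because $\hat A\cap\delta\sub\overline{A\cap\delta}$ by elementarity. Put $R_M=\bigcap(\RR\cap M)$, and call a condition \emph{$M$-marked} if it has an $M$-mark at $\delta$ and $R_\delta\sub R_M$. Each $p\in\QQ\cap M$ has an $M$-marked extension, and extensions of $M$-marked conditions are $M$-marked. We show that these conditions are $M$-generic. Given a dense $\DD\in M$ and an $M$-marked $r\in\DD$, we must find $r'\in\DD\cap M$ compatible with $r$.

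Let $z_1,\dots,z_k$ be the points of $r$ at the levels $\ge\delta$, in order. The marks at these levels respect all members of $\RR\cap M$, and the marks at lower levels belong to $M$. Since $m_\delta$ respects the earlier $R^r_\gamma$, there is $R^*\in\RR\cap M$ with $R^*\cap(\delta\times\delta)\sub R^r_\gamma$ for all $\gamma\in\dom r\cap\delta$.

Consider the conditions in $\DD$ whose domain consists of $\dom r\cap\delta$ followed by $k$ further levels, which have the same marks as $r$ on $\dom r\cap\delta$, and whose last $k$ marks respect $R^*$. Let $T_k\sub S^k$ be the set of the tuples of their last $k$ points. Then $T_k\in M$ and $(z_1,\dots,z_k)\in T_k$. Define downwards
\[
T_{i-1}=\{a\in S^{i-1}:\{y:a^\frown y\in T_i\}\text{ is positive}\}.
\]
In $M$ choose a map $a\mapsto F_a\in\FF$ on $S^{<k}$ such that $F_a$ misses $\{y:a^\frown y\in T_i\}$ whenever $a\in S^{i-1}\setminus T_{i-1}$. The formula
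\[
R(\alpha)=N_\alpha\cap\bigcap\{F_a:a\in(\alpha+1)^{<k}\}
\]
defines a member of $\RR\cap M$. The mark of $z_i$ respects it, and $z_1,\dots,z_{i-1}$ are below the level of that mark. So $z_i\in F_{(z_1,\dots,z_{i-1})}$. By downward induction $(z_1,\dots,z_i)\in T_i$ for every $i$, and hence $\emptyset\in T_0$.

The neighborhood $B^r_\delta$ of $z_1$ meets $A\cap\delta$ for every positive $A\in M$. We can therefore choose successively $z_1',\dots,z_k'\in B^r_\delta\cap\delta$ with $(z_1',\dots,z_i')\in T_i$. Let $r'\in\DD\cap M$ witness $(z_1',\dots,z_k')\in T_k$.

Form the union of $r$ and $r'$. At their common levels intersect the two sets $R_\gamma$ and the two sets $B_\gamma$. At the last $k$ levels of $r'$ intersect $B_\gamma$ with $B^r_\delta$. The last $k$ marks of $r'$ lie in $M$ and respect $R^*$, so they respect $R^r_\gamma$ for $\gamma\in\dom r\cap\delta$. The last $k$ marks of $r$ respect all the $R^{r'}_\gamma$, since these lie in $M$. So we have obtained a condition, and it extends $r$ and $r'$.

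\smallskip
\emph{The p.i.c.} Let $M,M',h,p$ be given. Taking the $<$-least parameters which define $\QQ$, we may assume that they lie in $M\cap M'$. The two models have the same intersection $\delta$ with $\w_1$, and $h$ fixes the marks and the members of $\BB$ which lie in $M$. Also $h(F)\cap\delta=F\cap\delta$ for $F\in\FF\cap M$, and $h(R)$ agrees with $R$ on $\delta\times\delta$ for $R\in\RR\cap M$. Thus $M$-marks and $M'$-marks coincide.

Obtain $q$ from $p$ by replacing each $R_\gamma$ with $R_\gamma\cap h(R_\gamma)$ and adding the level $\delta$, with an $M$-mark and $R_\delta=R_M\cap R_{M'}$. Then $q\le p,h(p)$, and $q$ is $M$-generic. Suppose that $r\in\QQ\cap M$ and $q'\le q,r$. The marks of $q'$ below $\delta$ lie in $M$, so they respect $h(R^r_\gamma)$ whenever they respect $R^r_\gamma$. Its other marks respect every member of $\RR\cap M'$. Hence, replacing $R^{q'}_\gamma$ with $R^{q'}_\gamma\cap h(R^r_\gamma)$ for $\gamma\in\dom r$ gives a condition below $q'$ and $h(r)$. So $q$ forces that $r\in\dot G$ implies $h(r)\in\dot G$. The converse follows by symmetry.

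\smallskip
\emph{The generic sequence.} Let $G$ be generic, and let $\Lambda$ be the set of levels occurring in $G$. It is stationary, because an $M$-marked condition forces $M\cap\w_1$ into $\Lambda$ and into every club with a name in $M$. For $\delta\in\Lambda$ choose $p\in G$ with $\delta\in\dom p$. Put $\varphi(\delta)=\max(\{0\}\cup(\dom p\cap\delta))$, and choose $\beta_\delta$ with $B^p_\delta\sub\{g_{\beta_\delta}>1\}$. By the definition of the order, $y_\gamma\in B^p_\delta$ for all $\gamma\in\Lambda\cap(\varphi(\delta),\delta)$. Moreover, $y_\delta\in\bigcap_{\alpha<\delta}N_\alpha$ unless $\delta=\min\Lambda$. By Fodor's lemma $\varphi$ is constant on an uncountable set. Its increasing enumeration gives the required sequences.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{positive}]
Start from the constructible universe. There GCH holds and there is a $\diamondsuit$-sequence on $\{\delta<\w_2:\operatorname{cf}\delta=\w_1\}$. We build a countable support iteration $(\PP_\delta)_{\delta\le\w_2}$ of proper posets with the p.i.c., each of size at most $\w_2$. By Shelah's theorem, $\PP_{\w_2}$ has the $\aleph_2$-cc and $\CH$ holds at all stages before $\w_2$. Each $\PP_\delta$ has a dense subset of size at most $\w_2$, and $2^{\w_1}=\w_2$ holds throughout.

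We enumerate these dense sets along the way, so that a nice name for a function $a\colon\w_2\times\w_2\to\mathbb R$ is coded by a subset of $\w_2$. By the $\aleph_2$-cc, for club many $\delta$ the trace of this code on $\delta$ codes a $\PP_\delta$-name for $a\rest(\delta\times\delta)$.

Suppose that $\operatorname{cf}\delta=\w_1$ and the $\diamondsuit$-sequence codes a $\PP_\delta$-name for a function $a_\delta\colon\delta\times\delta\to\mathbb R$. If the functions $a_\delta(\cdot,\beta)$, $\beta<\delta$, form a suitable family on $\delta$ (after reindexing), we force with the poset of Lemma~\ref{pic}. At successor stages we force with ccc posets of size at most $\w_1$, with the usual bookkeeping. All other iterands are trivial. The final model $V[G]$ satisfies $\MA+\cc=\w_2$.

Work in $V[G]$. It suffices to prove $(3)\Rightarrow(2)$, so suppose that $B_{X^*}$ is not sequential. Under $\MA$, a compact space all of whose countably compact subsets are closed is sequential \cite{IN}. So $B_{X^*}$ has a countably compact subset which is not closed. Translating it, we get a bounded countably compact $S\sub X^*$ with $0\in\overline S\setminus S$. Since $\w_2^{\,\w}=\w_2$, a closing-off argument yields $x_\alpha^*\in S$ and $x_\beta\in X$, for $\alpha,\beta<\w_2$, such that:
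\begin{itemize}
\item each sequence $(x^*_{\alpha_n})_n$ has some $x^*_\alpha$ as a cluster point;
\item for each $\alpha$ there is $\beta$ with $x^*_\alpha(x_\beta)>1$;
\item for each finite $F\sub\w_2$ there is $\alpha$ with $x^*_\alpha(x_\beta)\le1/2$ for all $\beta\in F$.
\end{itemize}
Put $a(\alpha,\beta)=x^*_\alpha(x_\beta)$.

For $\gamma<\w_2$, the model $V[G_\gamma]$ contains at most $\w_1$ sequences $(\alpha_n)_{n<\w}$ with values in $\gamma$. Hence there are club many $\delta$ such that, for every $\gamma<\delta$, witnesses below $\delta$ exist for all these sequences, all $\alpha<\gamma$ and all finite $F\sub\gamma$. The $\aleph_2$-cc preserves stationary subsets of $\w_2$, so one such $\delta$ has cofinality $\w_1$ and satisfies $a_\delta=a\rest(\delta\times\delta)$. By properness, each $\w$-sequence in $\delta$ which belongs to $V[G_\delta]$ already belongs to some $V[G_\gamma]$ with $\gamma<\delta$. The family $a_\delta(\cdot,\beta)$, $\beta<\delta$, is therefore suitable in $V[G_\delta]$.

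Stage $\delta$ thus added indices $\alpha_\xi,\beta_\xi$, $\xi<\w_1$, such that for every $\eta$
\[
x^*_{\alpha_\xi}(x_{\beta_\eta})>1\quad\text{if }\xi<\eta,
\qquad
x^*_{\alpha_\xi}(x_{\beta_\eta})\le\tfrac12\quad\text{if $\xi$ is large enough}.
\]
Let $C=\co\{x^*_{\alpha_\xi}:\xi<\w_1\}$, and let $x^*\in\overline C$ be a cluster point of the net $(x^*_{\alpha_\xi})_{\xi<\w_1}$. Then $x^*(x_{\beta_\eta})\le1/2$ for all $\eta$. On each countable subset of $C$, however, some $x_{\beta_\eta}$ is greater than $1$. So $x^*$ lies in the closure of no countable subset of $C$, and $X$ fails $(\CC)$ by Pol's theorem.
\end{proof}

\section{Further remarks and questions}

In the model of Theorem~\ref{main}, the theorem of \cite{FPR} shows that $X_1$ is not isomorphic to any $C(K)$-space. Yet $X_1$ is an increasing union of $1$-complemented isometric copies of the spaces $C[0,\beta]$, $\beta<\w_1$. So that theorem does not extend even to isometric preduals of $\ell_1(\w_1)$.

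Our results settle the status of the equivalence of (1)--(4) under $\MA+\neg\CH$, but not under $\CH$. Dow and Eisworth \cite{DE} constructed a model of $\CH$ in which compact spaces of countable tightness are sequential, so (2) and (4) are equivalent there.

\begin{QUES}
Is the equivalence of \textup{(1)--(4)} for all Banach spaces consistent with $\CH$?
\end{QUES}

Coherence is essential to the proof of Lemma~\ref{treesign}, and we do not know whether Theorem~\ref{suslin} needs it.

\begin{QUES}
Does every Suslin tree give rise to a Banach space with property $(\CC)$ whose dual ball has uncountable tightness?
\end{QUES}

\begin{thebibliography}{99}

\bibitem{Ba} Z. Balogh, \emph{On compact Hausdorff spaces of countable tightness}, Proc. Amer. Math. Soc. \textbf{105} (1989), 755--764.

\bibitem{BMR} J. Baumgartner, J. Malitz and W. Reinhardt, \emph{Embedding trees in the rationals}, Proc. Nat. Acad. Sci. U.S.A. \textbf{67} (1970), 1748--1753.

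\bibitem{Br} C. Brech, \emph{Constru\c c\~oes gen\'ericas de espa\c cos de Asplund $C(K)$}, Ph.D. thesis, Universidade de S\~ao Paulo and Universit\'e Paris 7, 2008.

\bibitem{vD} E. K. van Douwen, \emph{The integers and topology}, Handbook of Set-Theoretic Topology, North-Holland, 1984, 111--167.

\bibitem{Dow92} A. Dow, \emph{On the consistency of the Moore--Mr\'owka solution}, Topology Appl. \textbf{44} (1992), 125--141.

\bibitem{Dow16} A. Dow, \emph{Generalized side-conditions and Moore--Mr\'owka}, Topology Appl. \textbf{197} (2016), 75--101.

\bibitem{DE} A. Dow and T. Eisworth, \emph{CH and the Moore--Mr\'owka problem}, Topology Appl. \textbf{195} (2015), 226--238.

\bibitem{FPR} R. Frankiewicz, G. Plebanek and C. Ryll-Nardzewski, \emph{Between the Lindel\"of property and countable tightness}, Proc. Amer. Math. Soc. \textbf{129} (2001), 97--103.

\bibitem{Fr} D. H. Fremlin, \emph{Perfect pre-images of $\w_1$ and the PFA}, Topology Appl. \textbf{29} (1988), 151--166.

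\bibitem{IN} M. Ismail and P. Nyikos, \emph{On spaces in which countably compact sets are closed, and hereditary properties}, Topology Appl. \textbf{11} (1980), 281--292.

\bibitem{Ju} I. Juh\'asz, \emph{Cardinal Functions in Topology: Ten Years Later}, Math. Centre Tracts 123, Amsterdam, 1980.

\bibitem{KS} P. Koszmider and Z. Silber, \emph{Countably tight dual ball with a nonseparable measure}, arXiv:2312.02750.

\bibitem{LT} P. Larson and S. Todor\v cevi\'c, \emph{Kat\v etov's problem}, Trans. Amer. Math. Soc. \textbf{354} (2002), 1783--1791.

\bibitem{MC} G. Mart\'inez-Cervantes, \emph{Banach spaces with weak*-sequential dual ball}, Proc. Amer. Math. Soc. \textbf{146} (2018), 1825--1832.

\bibitem{MCP} G. Mart\'inez-Cervantes and A. Poveda, \emph{On the property (C) of Corson and other sequential properties of Banach spaces}, arXiv:2303.02122.

\bibitem{Ny} P. Nyikos, \emph{Closed 2-1 preimages of $\w_1$ and coherent 2-coloring systems}, preprint, \url{https://people.math.sc.edu/nyikos/coherent1.pdf}.

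\bibitem{PY} A. Plichko and D. Yost, \emph{Complemented and uncomplemented subspaces of Banach spaces}, Extracta Math. \textbf{15} (2000), 335--371.

\bibitem{Pol} R. Pol, \emph{On a question of H. H. Corson and some related problems}, Fund. Math. \textbf{109} (1980), 143--154.

\bibitem{Sh} S. Shelah, \emph{Proper and Improper Forcing}, 2nd ed., Springer, 1998.

\bibitem{To85} S. Todor\v cevi\'c, \emph{Directed sets and cofinal types}, Trans. Amer. Math. Soc. \textbf{290} (1985), 711--723.

\bibitem{To87} S. Todor\v cevi\'c, \emph{Partitioning pairs of countable ordinals}, Acta Math. \textbf{159} (1987), 261--294.

\end{thebibliography}

\end{document}
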